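\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.54cm]{geometry}
\numberwithin{equation}{subsection}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{discussion}[equation]{}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newtheorem*{example*}{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\F}{\mathbb F}
\newcommand{\U}{\mathrm U}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Si}{\Sigma^\infty}

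\title{Gelfand--Zeitlin fibers, forests, and products of Stiefel manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We attach a rooted forest and a product of Stiefel manifolds to each fiber of a unitary or orthogonal Gelfand--Zeitlin system. The fiber and the product have the same homotopy groups, the same stable homotopy type, and the same cohomology ring over every field. We also determine the integral cohomology ring of every fiber; it need not be that of any product of Stiefel manifolds. In a stable range we classify the fibers completely: two are homotopy equivalent if and only if they are diffeomorphic, if and only if their forests are isomorphic.
\end{abstract}

\section{Introduction}

A \emph{Gelfand--Zeitlin (GZ) system} sends a matrix in a coadjoint orbit of a unitary or special orthogonal group to the spectra of its upper-left corners \cite{GS}. Its generic fibers are tori. The topology of a general fiber is governed by its \emph{GZ pattern}, the triangular graph recording which interlacing inequalities are equalities.

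Cho, Kim, and Oh showed that the fibers are iterated sphere bundles \cite{CKO,CK}, and Bouloc, Miranda, and Zung described the unitary ones as quotients of compact groups \cite{BMZ}. The closest work to ours is that of Carlson and Lane \cite{CL}. They write each fiber as a product of balanced products of classical groups, a description recently used by Choi and Kim to study torus actions \cite{ChoiKim}, and they compute $\pi_1$, $\pi_2$, and $\pi_3$. Their main theorem says that the cohomology is an exterior algebra over $\Z$ in the unitary case and over $\Z[1/2]$ in the orthogonal case. In the orthogonal case they also find a product of Stiefel manifolds with the same integral and mod-$2$ cohomology \emph{groups}. They show by example that this product can have the wrong ring structure, and they leave the integral and mod-$2$ rings undetermined.

We determine these rings. The narrowings of a GZ pattern form a rooted forest $T$, and the fiber is a manifold $V_T$ of unit vectors, one for each vertex, each orthogonal to its ancestors. Cutting $T$ into paths by the elder rule of persistent homology \cite{EH} gives a product $\Pi_T$ of Stiefel manifolds, in general different from the product in \cite{CL}.

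\begin{main}\label{A}
Let $F$ be a unitary or orthogonal GZ fiber with forest $T$. Then $F\cong V_T$, and the following hold.
\begin{enumerate}
\item[(a)] $\Omega F\simeq\Omega\Pi_T$, and $\pi_i(F)\cong\pi_i(\Pi_T)$ for all $i$.
\item[(b)] $F$ and $\Pi_T$ are stably homotopy equivalent.
\item[(c)] $H^*(F;k)\cong H^*(\Pi_T;k)$ as rings for every field $k$. For $k=\F_2$ the isomorphism commutes with the Steenrod squares.
\item[(d)] The ring $H^*(F;\Z)$ is given explicitly in terms of $T$ by Theorem~\ref{integral}. It need not be the cohomology ring of any product of Stiefel manifolds.
\end{enumerate}
\end{main}

\begin{example*}
The example of \cite[\S5.3]{CL} is $\SO(9)\otimes_{\SO(5)}\SO(6)/\SO(2)$, compared there with $\SO(9)/\SO(5)\times\SO(6)/\SO(2)$. For this fiber $\Pi_T=\SO(9)/\SO(2)\times S^5$, and by Corollary~\ref{noties} the fiber has the cohomology ring of $\Pi_T$ even over $\Z$.
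\end{example*}

It is natural to ask how much of the forest the fiber remembers. In a stable range it remembers all of it. Each vertex of $T$ has a \emph{degree}, the dimension of the sphere it contributes to the fiber.

\begin{main}\label{B}
Let $F,F'$ be GZ fibers with forests $T,T'$. Suppose the degrees of the vertices of $T$ lie in an interval $[\mu,\nu]$ with $18\le\mu\le\nu\le 10\mu/9$. The following are equivalent:
\begin{enumerate}
\item[(i)] $F$ and $F'$ are diffeomorphic;
\item[(ii)] some map $F\to F'$ induces an isomorphism in mod-$2$ cohomology;
\item[(iii)] $T$ and $T'$ are isomorphic.
\end{enumerate}
In particular, $F$ is homotopy equivalent to a product of real and complex Stiefel manifolds if and only if no vertex of $T$ has more than one child.
\end{main}

For instance, $\{(x,y,y')\in(S^{21})^3: y,y'\perp_\C x\}$ is a GZ fiber for $\U(15)$. It has the loop space, stable type, and integral cohomology ring of $V_2(\C^{11})\times S^{19}$, but it is not homotopy equivalent to any product of real and complex Stiefel manifolds. Corollary~\ref{window} extends Theorem~\ref{B} to fibers with additional factors, such as tori. Some restriction on degrees is necessary (Remark~\ref{low}). We do not know the optimal one, and we do not classify the fibers outside a stable range.

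Our tools are Miller's stable splitting \cite{Miller} in Crabb's equivariant form \cite{Crabb}, a quadratic secondary operation of the kind introduced by Brown and Peterson \cite{BP,Brown}, and Adams's factorization of $\Sq^{2^i}$ \cite{Adams}. For unbranched forests, Theorem~\ref{B} overlaps with work of James and of Selick on when a Stiefel manifold splits off a sphere \cite{James71,Selick}.

\medskip
\noindent\emph{Organization of the paper.} Section~\ref{sec:forests} identifies GZ fibers with the manifolds $V_T$. Section~\ref{sec:inv} proves Theorem~\ref{A}, and Section~\ref{sec:class} proves Theorem~\ref{B}.

\section{Gelfand--Zeitlin fibers and forests}\label{sec:forests}

We define $V_T$, read $T$ from a GZ pattern, and then cut $T$ into paths. Throughout, $(\K,d,G(h))$ is either $(\R,1,\SO(h))$ or $(\C,2,\U(h))$, and $G(h-1)\le G(h)$ is the stabilizer of the last basis vector $e_h$.

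\subsection{The manifold of a forest}

\begin{definition}
A \emph{forest} $T$ is a finite union of rooted trees, each declared real or complex, whose vertices carry integer \emph{heights} $h(u)$. We require $h(u)\ge2$ in a real tree and $h(u)\ge1$ in a complex tree. The parent $u^+$ of a non-root $u$ must have height $h(u)+1$. The \emph{degree} of $u$ is $|u|=d\,h(u)-1$. An \emph{isomorphism} of forests is a bijection preserving parents and degrees.

If $T$ is a tree with root of height $N$, then $V_T$ is the space of families $(x_u)_{u\in T}$ of unit vectors in $\K^N$ such that $x_u\perp x_w$ whenever $w$ is a proper ancestor of $u$. For a forest, $V_T$ is the product over its trees.
\end{definition}

A single vertex gives $S^{|u|}$, and in any larger tree the degrees determine the field and the heights. Isomorphic forests therefore give diffeomorphic manifolds. A path with heights $M,M-1,\dots,m+1$ gives the Stiefel manifold $V_{M-m}(\K^M)=G(M)/G(m)$. We write $[u]$ for the path from $u$ to its root.

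If $S\subseteq T$ is closed under taking parents, forgetting vectors gives a fiber bundle
\begin{equation}\label{bundle}
V_{T\setminus S}\longrightarrow V_T\longrightarrow V_S .
\end{equation}
In particular, $V_T$ is an iterated bundle of the spheres $S^{|u|}$.

\subsection{The forest of a pattern}

\begin{discussion}[The Carlson--Lane description]
Consider a connected component of a GZ pattern. In the unitary case all components are called complex. In the orthogonal case the components with positive label are complex, those with label $0$ are real, and those with negative label are ignored. A \emph{narrowing of width $h$} is a pair of consecutive rows of the pattern in which the component has $h$ vertices below and $h-1$ above. Discard narrowings of width $1$ in real components.

Let $h_1,\dots,h_r$ be the widths of the narrowings from bottom to top, so that $h_{i+1}\ge h_i-1$. By \cite[Thm.~3.4.3 and \S3.5]{CL}, the fiber is diffeomorphic to the product, over the components, of the balanced products
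\begin{equation}\label{balanced}
X_r=G(h_1)\otimes_{G(h_1-1)}G(h_2)\otimes_{G(h_2-1)}\cdots\otimes_{G(h_{r-1}-1)}G(h_r)/G(h_r-1),
\end{equation}
formed using the standard inclusions. Here we have cancelled the rows at which no narrowing occurs.
\end{discussion}

\begin{definition}
The \emph{forest of the component} has vertices $1,\dots,r$ with heights $h_i$. The parent of $i$ is the last $j<i$ with $h_j>h_i$, if there is one; necessarily $h_j=h_i+1$. The \emph{forest of the fiber} is the union of these forests.
\end{definition}

\begin{theorem}\label{forest}
A GZ fiber with forest $T$ is diffeomorphic to $V_T$. Conversely, if all trees of a forest $T$ are complex (respectively real), then $V_T$ is a unitary (respectively orthogonal) GZ fiber.
\end{theorem}

\begin{proof}
Send $g_1\otimes\cdots\otimes g_r\in X_r$ to the vectors $x_i=g_1\cdots g_i\,e_{h_i}$. These are well defined. The root of $i$ has height $N=\max_{l\le i}h_l$, so $g=g_1\cdots g_{i-1}$ lies in $G(N)$. If $j$ is a proper ancestor of $i$, then $h_l<h_j$ for $j<l\le i$, so $x_j=ge_{h_j}$. Thus the ancestors of $i$ carry the vectors $ge_{h_i+1},\dots,ge_N$. As $g_i$ runs over $G(h_i)/G(h_i-1)$, the vector $x_i=gg_ie_{h_i}$ runs diffeomorphically over the unit sphere of their orthogonal complement in $\K^N$. By induction on $r$, our map is a diffeomorphism.

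Conversely, list the trees of $T$ by nondecreasing root height, and list the vertices of each in depth-first order. The resulting sequence $h_1,\dots,h_r$ has forest $T$. Choose a nonnegative walk $w$ with $w(0)=0$ and steps $\pm1$ whose descents start from $h_1,\dots,h_r$, in that order. Give row $k$ the label $0$ with multiplicity $w(k)$ and each of the labels $\pm1$ with multiplicity $(k-w(k))/2$. These rows interlace, and the components labelled $\pm1$ never narrow. The fiber is therefore \eqref{balanced}. (If $w$ returns to $0$, then \eqref{balanced} splits over $\U(0)$ into the factors of the separate components.)
\end{proof}

\subsection{Bars}

\begin{definition}
For each vertex that is not a leaf, choose a child having a descendant, possibly itself, of least possible height. Keeping only the edges to chosen children cuts $T$ into paths, the \emph{bars}. Each bar ends in a leaf. Set $\Pi_T=\prod_\beta V_\beta$, the product over the bars.

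Suppose the top vertex of a bar $\beta$ has a parent. The bar through that parent descends at least as far as $\beta$. For $u\in\beta$, let $\bar u$ be the vertex of that bar with the same height as $u$.
\end{definition}

\begin{lemma}\label{peel}
Let $\beta$ be a bar whose top vertex has least degree. Write its heights as $m+k,\dots,m+1$, and let $S=T\setminus\beta$. Then $S$ is closed under parents, and its bars are the remaining bars of $T$. Moreover, $V_T\to V_S$ is the bundle $V_k(\xi\oplus\K^k)$ of orthonormal $k$-frames, for a stably trivial $\K$-vector bundle $\xi$ of rank $m$ over $V_S$.
\end{lemma}

\begin{proof}
A vertex outside $\beta$ with parent in $\beta$ would be the top of a bar and have smaller degree than the top of $\beta$. This gives the claims about $S$. If $\beta$ contains a root, it is a whole tree and we take $\xi$ trivial. Otherwise $(x_u)_{u\in\beta}$ is an arbitrary $k$-frame in the bundle $\zeta$ orthogonal to the proper ancestors of the top of $\beta$. The vectors $(x_{\bar u})_{u\in\beta}$ form a $k$-frame in $\zeta$ defined over $V_S$, so $\zeta=\xi\oplus\K^k$. The ancestors trivialize the complement of $\zeta$ in $\K^N$, so $\xi$ is stably trivial.
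\end{proof}

\section{Algebro-topological invariants}\label{sec:inv}

We prove the four parts of Theorem~\ref{A} in turn, for an arbitrary forest $T$. We keep the notation of Lemma~\ref{peel}.

\subsection{Homotopy groups and the stable homotopy type}

\begin{proof}[Proof of Theorem~\ref{A}(a)]
The bundle $V_k(\xi\oplus\K^k)\to V_S$ has a section, so $\Omega V_T\simeq\Omega V_S\times\Omega V_\beta$ and its homotopy sequence splits. The structure group $G(m)$ is connected and fixes the standard frame, so the splitting is a direct product on $\pi_1$ as well. Induct on the number of bars.
\end{proof}

For an inner product space $W$ over $\K$, Miller's theorem \cite[Thm.~C]{Miller} gives an equivalence
\begin{equation}\label{miller}
\Si V_k(W\oplus\K^k)_+\simeq\bigvee_{j=0}^k\Si\,\Gr_j(\K^k)^{\mathfrak{ad}(\gamma)\oplus\Hom(\gamma,W)}.
\end{equation}
Here $\gamma$ is the tautological bundle, $\mathfrak{ad}(\gamma)$ is its bundle of skew-adjoint endomorphisms, and the exponent denotes a Thom space. The splitting maps are collapse maps defined by polar decomposition, and they are equivariant for the isometries of $W$ \cite[Thm.~1.16]{Crabb}; see \cite{Schwede} for formulas over both fields.

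\begin{proof}[Proof of Theorem~\ref{A}(b)]
By equivariance we may apply \eqref{miller} to the fibers of $\xi$, obtaining
\[
\Si (V_T)_+\simeq\bigvee_j\Si\big(V_S\times\Gr_j(\K^k)\big)^{\mathfrak{ad}(\gamma)\oplus\Hom(\gamma,\xi)}.
\]
Since $\xi$ is stably trivial, $\Hom(\gamma,\xi)$ and $\Hom(\gamma,\K^m)$ are isomorphic as virtual bundles, so they give equivalent Thom spectra. Applying \eqref{miller} again, we find
\begin{equation}\label{stable}
\Si(V_T)_+\simeq\Si(V_S\times V_\beta)_+ .
\end{equation}
Induct on the number of bars, and discard the bottom sphere.
\end{proof}

\subsection{Cohomology over a field}

\begin{discussion}[Stiefel manifolds]\label{borel}
We use the following results of Borel \cite{Borel1,Borel2}; see also \cite[Ch.~IV]{SE}. Let $\beta$ be a path. Then $H^*(V_\beta;\F_2)$ has a simple system of generators $v_u$, for $u\in\beta$, of degrees $|u|$. These are compatible with the maps \eqref{bundle}. Set $Dv_u=v_{u^+}$, or $Dv_u=0$ if $u$ is a root. Then
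\begin{equation}\label{sq}
\Sq^cv_u=\binom{|u|}{c}D^{c/d}v_u\quad\text{if }d\mid c,\qquad\qquad \Sq^cv_u=0\quad\text{otherwise}.
\end{equation}
If $\beta$ is complex, the $v_u$ lift to exterior generators of the integral cohomology.

If $\beta$ is real, all integral torsion has order $2$. Over a field of characteristic $\ne2$ the cohomology is exterior on the following generators:
\begin{itemize}
\item one of degree $|u|$ if the root $u$ has odd degree;
\item one of degree $2|u|+1$ for each other vertex $u$ of odd degree;
\item if the leaf $\ell$ has even degree, the image of a generator $\epsilon_\ell$ of $H^{|\ell|}(V_\beta;\Z)\cong\Z$.
\end{itemize}
The class $\epsilon_\ell$ reduces to $v_\ell$, and its square is torsion.
\end{discussion}

For a general forest, define $v_u$ and $\epsilon_\ell$ by pulling back from $V_{[u]}$ and $V_{[\ell]}$. Define $D$ on the span of the $v_u$ as before. Then \eqref{sq} holds in $V_T$ by naturality.

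\begin{proposition}\label{mod2}
$H^*(V_T;\F_2)=\F_2[v_u:u\in T]/(v_u^2+\Sq^{|u|}v_u)$, with Steenrod squares given by \eqref{sq}. If $T$ is complex, $H^*(V_T;\Z)$ is exterior on integral lifts of the $v_u$.
\end{proposition}

\begin{proof}
Build $V_T$ one vertex at a time. The class $v_u$ restricts to a generator on the fiber $S^{|u|}$, so by Leray--Hirsch the square-free monomials form a basis. The relations hold, and they reduce every monomial to square-free ones. The complex integral case is the same.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}(c)]
Put $y_u=v_u$ if the bar of $u$ contains a root, and $y_u=v_u+v_{\bar u}$ otherwise. This is a triangular change of basis in the span of the $v_u$. If $u$ is not the top of its bar, then $Dy_u=y_{u^+}$. If it is the top, then $Dy_u=0$, because either $u$ is a root or $u$ and $\bar u$ have the same parent. So the $y_u$ satisfy \eqref{sq} for the forest of bars. Proposition~\ref{mod2} now gives an isomorphism with $H^*(\Pi_T;\F_2)$ respecting products and Steenrod squares. This also settles all fields of characteristic $2$.

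Now let $\operatorname{char}k\ne2$. The bundle $V_T\to V_S$ has connected structure group. By \eqref{stable} and a dimension count, its Serre spectral sequence collapses. Lift the exterior generators of $H^*(V_\beta;k)$ to $V_T$, choosing $\epsilon_\ell$ for the even generator if there is one. All these lifts square to zero. Hence $H^*(V_T;k)\cong H^*(V_S;k)\otimes H^*(V_\beta;k)$ as rings, and we conclude by induction.
\end{proof}

\subsection{Integral cohomology}

Complex trees contribute torsion-free exterior tensor factors, so we assume here that $T$ is real. Write $A=H^*(V_T;\F_2)$, $Z=\ker\Sq^1$, and $E=Z/\Sq^1A$. These rings are explicit by Proposition~\ref{mod2}.

Let $\Lambda$ be the graded-commutative ring over $\Z$ which is exterior on the generators below; in particular $\epsilon_\ell^2=0$. Define $\chi\colon\Lambda\to E$ by the last column.
\[
\begin{array}{c|l|c|c}
\text{generator}&\text{one for each}&\text{degree}&\chi\\ \hline
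\epsilon_\ell&\text{leaf $\ell$ of even degree}&|\ell|&[v_\ell]\\
z_u&\text{top $u$ of a bar, of odd degree}&|u|&[y_u]\\
z_u&\text{other vertex $u$ of odd degree}&2|u|+1&[\,y_u\cdot Dy_u+D^{|u|+1}y_u\,]
\end{array}
\]
The listed elements lie in $Z$ by \eqref{sq}. Their squares are zero in $E$: for $x$ of odd degree, $x^2=\Sq^1\Sq^{|x|-1}x$, and $v_\ell^2=\Sq^1D^{|\ell|-1}v_\ell$. So $\chi$ is well defined.

\begin{theorem}\label{integral}
There is an isomorphism of graded rings
\[
H^*(V_T;\Z)\cong\{(\lambda,x)\in\Lambda\times Z:\chi(\lambda)=[x]\},
\]
under which the second projection is reduction modulo $2$.
\end{theorem}

\begin{proof}
By Theorem~\ref{A}(b) and the K\"unneth theorem, all torsion has order $2$. Let $\bar H$ be the quotient of $H^*(V_T;\Z)$ by its torsion. The Bockstein sequence shows that reduction has image $Z$ and maps the torsion isomorphically onto $\Sq^1A$. So $\bar H/2=E$ and $H^*(V_T;\Z)=\bar H\times_EZ$. It remains to identify $\bar H\to E$ with $\chi$.

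First, $\chi$ induces an isomorphism $\Lambda/2\cong E$. Filter $A$ by word length in the $y_u$. The associated graded ring is exterior, and $\Sq^1$ takes $y_u$ to $Dy_u$ for odd $|u|$ and to $0$ for even $|u|$. Its $\Sq^1$-homology is exterior on the $y_\ell$ for even leaves, the $y_u$ for odd tops, and the $y_u\cdot Dy_u$ for the other odd vertices. All these lift to cycles, so the spectral sequence of the filtration collapses. This proves the claim with $y_\ell$ in place of $v_\ell$. When $y_\ell\neq v_\ell$, their difference $v_{\bar\ell}$ either lies in $\Sq^1A$ or belongs to another even leaf. So passing from the $[y_\ell]$ to the $[v_\ell]$ is a triangular change of generators.

For odd $p$, the proof of Theorem~\ref{A}(c) shows that $\bar H/p=H^*(V_T;\F_p)$ is also exterior on generators of the listed degrees, the even ones being the $\epsilon_\ell$. Thus the group $Q$ of indecomposables of $\bar H$ has, in each degree, the same dimension modulo every prime. So $Q$ is free, and the $\epsilon_\ell$ form a basis of its even part.

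Since $\mathrm{GL}_r(\Z)\to\mathrm{GL}_r(\F_2)$ is onto, the classes $\chi(z_u)$ lift to a basis of the odd part of $Q$. Adjusting by decomposables, we lift this basis to elements of $\bar H$ which reduce exactly to the $\chi(z_u)$. These elements and the $\epsilon_\ell$ square to zero in $\bar H$. They define a surjection $\Lambda\to\bar H$ over $E$, which is an isomorphism because the ranks agree.
\end{proof}

\begin{corollary}\label{noties}
Suppose there is no leaf $\ell$ of even degree for which $\bar\ell$ is defined and is also a leaf. Then $H^*(V_T;\Z)\cong H^*(\Pi_T;\Z)$ as rings.
\end{corollary}

\begin{proof}
In this case $[v_\ell]=[y_\ell]$ for all even leaves, so $T$ and its forest of bars give isomorphic triples $(\Lambda,Z,\chi)$.
\end{proof}

The next example completes the proof of Theorem~\ref{A}(d).

\begin{example}
The fiber $F=\SO(5)\otimes_{\SO(2)}\SO(3)/\SO(2)$ has a tree with degrees $4,3,2,2$. Its two leaves give a basis $\epsilon,\epsilon'$ of $H^2(F;\Z)$, and $\epsilon\epsilon'$ has infinite order. Both $\epsilon^2$ and $\epsilon'^2$ equal the class $t$ of order $2$ which reduces to the generator of degree $4$.\footnote{The vanishing of the squares of the even generators, asserted in \cite[\S5.3]{CL}, holds only modulo torsion.} Hence
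\[
(a\epsilon+b\epsilon')^2=2ab\,\epsilon\epsilon'+(a+b)t
\]
vanishes only when $a$ and $b$ are both even.

A product of Stiefel manifolds with the same mod-$2$ Poincar\'e polynomial has generators of degrees $4,3,2,2$. It must have a factor $S^2$ or $V_2(\R^4)=S^2\times S^3$, and so it has an indivisible class in $H^2$ with square zero. Its integral cohomology ring is therefore not that of $F$.
\end{example}

\section{The classification in a stable range}\label{sec:class}

We now prove Theorem~\ref{B}. We define secondary operations in Section~\ref{sec:op} and bound their failure to be natural in Section~\ref{sec:nat}. We compute them in Section~\ref{sec:values} and recover the forest from them in Section~\ref{sec:recover}.

Cohomology is now reduced and has $\F_2$ coefficients. Until Corollary~\ref{window}, all forests have degrees in $[\mu,\nu]$, where $18\le\mu\le\nu\le10\mu/9$. Let $n$ be the least power of $2$ exceeding $2\mu-\nu$. Since $2\mu-\nu\ge\max(16,4\nu/5)$, we have
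\begin{equation}\label{range}
n\ge32,\qquad 2\mu-\nu\ge n/2,\qquad \nu<5n/4,\qquad\text{and}\quad 2\mu-\nu\ge5n/8\ \text{ if }\nu\ge n-1 .
\end{equation}
By Proposition~\ref{mod2}, the mod-$2$ cohomology ring of $V_T$ is the exterior algebra on $P=H^{\le\nu}(V_T)$, and $P$ has basis $(v_u)$.

\subsection{Secondary operations}\label{sec:op}

\begin{discussion}[A quadratic section]
Let $H$ be the mod-$2$ Eilenberg--Mac Lane spectrum, and let $E_a$ be the fiber of $\Sq^{a+1}\colon\Sigma^aH\to\Sigma^{2a+1}H$. For a based space $X$, instability gives an exact sequence
\[
0\to H^{2a}(X)\xrightarrow{\ j\ }E_a^0(X)\to H^a(X)\to0 .
\]
Lifting the fundamental class of $K_a=K(\F_2,a)$ gives a natural set-theoretic section $s$. It satisfies the classical formula (compare \cite{Brown})
\[
s(x+y)=s(x)+s(y)+j(xy).
\]
Indeed, the universal defect lies in $H^{2a}(K_a\wedge K_a)\cong\F_2$. If it were zero, the lift would extend over the cone on the Hopf construction of the sum map $S^a\times S^a\to K_a$. Then $\Sq^{a+1}$ would vanish on the bottom class of that cone, whereas this class has nonzero square.
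\end{discussion}

\begin{definition}
A \emph{splitting} of $X$ for the range $[\mu,\nu]$ is an equivalence $\Si X\simeq R\vee C$, where $R$ is finite with cells in dimensions in $[\mu,\nu]$ and $C$ is $(2\mu-1)$-connected.

For $x\in H^a(R)$, let $\Phi_0(x)$ be the component of $s(x)$ in $E_a^0(C)=H^{2a}(C)=H^{2a}(X)$. For $x\in H^b(R)$ and $e\in\{1,2\}$, apply the same construction to $\Sigma^ex\in H^{b+e}(\Sigma^eX)$ to obtain $\Phi_e(x)\in H^{2b+e}(X)$.
\end{definition}

Every $V_T$ has a splitting, by Theorem~\ref{A}(b) and \eqref{miller}: take for $R$ the wedge of the $j=1$ summands of the bars. More generally, any stable map $X\to R$ with $R$ as above and $(2\mu-1)$-connected fiber has a section for dimension reasons, and so gives a splitting. We have
\begin{equation}\label{quad}
\Phi_0(x+y)=\Phi_0(x)+\Phi_0(y)+xy .
\end{equation}

Let $f\colon X\to X'$ be a map of spaces with splittings, and let $\delta\colon C\to R'$ be the corresponding component of $\Si f$. A class $x\in H^b(R')$ extends uniquely to the cone $C_\delta$. Put $a=b+e$. Taking $C$-components in $s(f^*x)=f^*s(x)$ gives
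\begin{equation}\label{diff}
\Delta_e(x):=\Phi_e(f^*x)+f^*\Phi_e(x)=\Sq^{a+1}x\in H^{a+b+1}(C_\delta)=H^{a+b}(X).
\end{equation}
Indeed, both sides are the pullback along $\delta$ of the unique lift of $x$ to $E_a$-cohomology of $R'$. In particular, $\Phi_e$ commutes with $f^*$ when $\delta=0$.

\subsection{Naturality}\label{sec:nat}

The only obstruction to naturality will be $\Sq^n$. We control it with the following consequence of Adams's work.

\begin{lemma}\label{adams}
Let $n\ge32$ be a power of $2$, and let $Y$ be a finite spectrum with $H^i(Y)=0$ for $i<5n/8$. Let $K$ be the cone on a map $Y\to S^0$, with bottom class $\iota$. Then there is $\psi\in H^{n-1}(K)=H^{n-2}(Y)$ with $\Sq^1\psi=\Sq^n\iota$ and $\Sq^2\psi=0$.
\end{lemma}

\begin{proof}
We may assume $\Sq^n\iota\ne0$. Write $n=2^{k+1}$. Since $H^i(K)=0$ for $0<i\le5n/8$, the class $\iota$ lifts to the fiber $U$ of $(\Sq^{2^i})_{i\le k}\colon H\to\bigvee_i\Sigma^{2^i}H$.

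Take a minimal resolution of $\F_2$ over the Steenrod algebra, with second-stage generators $c_{ij}$ dual to $h_ih_j$, where $i\le j$ and $j\ne i+1$. For $j\le k$, Adams's secondary operations are represented by classes $\psi_{ij}\in H^{2^i+2^j-1}(U)$ which restrict to $\partial c_{ij}$ on the fiber of $U\to H$. All but $\psi_{kk}$ have degree less than $5n/8$, and so pull back to zero in $K$. Let $\psi$ be the pullback of $\psi_{kk}$.

By \cite[Thm.~4.6.1]{Adams}, $\Sq^n\iota$ is a linear combination of these operations over the Steenrod algebra, modulo an indeterminacy which is zero here. Hence $\Sq^n\iota=\Sq^1\psi$.

Since $k\ge4$, the classes $h_1h_k^2$ and $h_0^2h_{k+1}$ are linearly independent in $\mathrm{Ext}^3$ \cite[Thm.~2.5.1]{Adams}. Choose a third-stage generator of degree $n+2$ on which they take the values $1$ and $0$. In its boundary, $c_{kk}$ has coefficient $\Sq^2$ and $c_{0,k+1}$ has coefficient $0$. By minimality $c_{1,k+1}$ does not occur. So the boundary has the form
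\[
\Sq^2c_{kk}+\sum_{j\le k,\ (i,j)\ne(k,k)}a_{ij}c_{ij}.
\]
The class $\Sq^2\psi_{kk}+\sum a_{ij}\psi_{ij}$ therefore vanishes on the fiber of $U\to H$, and so comes from $H$. Thus $\Sq^2\psi=\alpha\iota$ for a Steenrod operation $\alpha$ of degree $n+1$. Every monomial of degree $n+1$ in the $\Sq^{2^i}$ kills $\iota$, except possibly $\Sq^1\Sq^n$. Finally, $\Sq^1\Sq^n\iota=\Sq^1\Sq^1\psi=0$.
\end{proof}

\begin{lemma}\label{defect}
Let $f\colon V_T\to V_{T'}$ be any map, and choose any splittings. Let $x\in P'^{\,b}$, and suppose $a=b+e\le\nu$.
\begin{enumerate}
\item[(i)] If $a<n-1$ or $b\ge n$, then $\Delta_e(x)=0$.
\item[(ii)] If $a=n-1$ and $\Sq^1x=0$, then $\Delta_e(x)\in\operatorname{im}\Sq^1$.
\item[(iii)] If $a=n-1$ and $x=\Sq^1y$ with $\Sq^2y=0$, then $\Delta_e(x)\in\operatorname{im}\Sq^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\mathcal B$ be the subalgebra of the Steenrod algebra generated by the $\Sq^{2^i}$ with $2^i\le n/2$. It contains all operations of degree less than $n$. The cone $C_\delta$ has no cohomology in degrees $\nu+1,\dots,2\mu$, and $\nu+n/2\le2\mu$. So $H^{\le\nu}(C_\delta)$ is a $\mathcal B$-submodule isomorphic to $P'$. Hence $x$ is killed by every element of $\mathcal B$ of degree $a+1$. This settles the case $a<n-1$.

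If $b\ge n$, write $a+1=n+c$, so that $1\le c\le n/4$ by \eqref{range}. Consider the Adem relation
\[
\Sq^{n/2}\Sq^{n/2+c}=\sum_{t=0}^{n/4}\binom{n/2+c-t-1}{n/2-2t}\Sq^{n+c-t}\Sq^t .
\]
The coefficient is odd for $t=0$ and $t=c$. For $0<t<c$ it is congruent to $\binom{c-t-1}{n/2-2t}=0$. The left side and the terms with $t>c$ lie in $\mathcal B$. Thus $\Sq^{n+c}x=\Sq^n\Sq^cx$. But $\Sq^cx=0$ by \eqref{sq}, since $\binom bc\equiv\binom{b-n}{c}=0$.

(ii), (iii) Let $Y$ be the smash product of $C$ with the Spanier--Whitehead dual of $R'$. Then $\delta$ factors as
\[
C\xrightarrow{\ \kappa\ }Y\wedge R'\xrightarrow{\ \hat\delta\wedge1\ }R',
\]
where $\hat\delta\colon Y\to S^0$ is adjoint to $\delta$. As $\nu\ge n-1$, \eqref{range} allows us to apply Lemma~\ref{adams} to $\hat\delta$; let $K$ and $\psi$ be as there. The factorization gives a map $C_\delta\to K\wedge R'$ under which $\iota\otimes x$ pulls back to $x$. By the Cartan formula $\Sq^n(\iota\otimes x)=\Sq^n\iota\otimes x$, so
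\[
\Delta_e(x)=\kappa^*(\Sq^1\psi\otimes x).
\]
In case (ii) this equals $\Sq^1\kappa^*(\psi\otimes x)$. In case (iii) it equals $\Sq^2\kappa^*(\psi\otimes y)$, because $\Sq^2\psi=0$.
\end{proof}

The monomials in the $v_u$ are graded by the list of degrees of their factors, and every $f^*$ preserves this grading. For $x\in P^b$, let $\phi_e(x)$ be the component of $\Phi_e(x)$ in $P^b\cdot P^{b+e}$.

\begin{proposition}\label{natural}
The following are natural for all maps $V_T\to V_{T'}$, and in particular are independent of the splitting:
\begin{enumerate}
\item[(0)] $\phi_0(x)$, provided $b\ne n-1$ or $\Sq^1x=0$;
\item[(1)] for even $b$, the class of $\phi_1(x)$ modulo $\Sq^1P^{b-1}\cdot P^{b+1}$, and $\phi_1(x)$ itself if $x\in\Sq^1P^{b-1}$;
\item[(2)] $\phi_2(x)$, provided $b\equiv1\pmod4$ and $\Sq^1x=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $b+e>\nu$ there is nothing to prove. By Lemma~\ref{defect}(i), only the case $b+e=n-1$ remains. In (0) and (2), both $b$ and $b+e$ are then odd. Every monomial occurring in the image of $\Sq^1$ has a factor of even degree, so Lemma~\ref{defect}(ii) applies.

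In (1) we have $b=n-2$. The $(b,b+1)$-component of a class in the image of $\Sq^1$ lies in $\Sq^1P^{b-1}\cdot P^{b+1}$, which gives the first claim. For the second, \eqref{sq} shows that $\Sq^2P^{n-4}$, $\Sq^2P^{n-3}$, and $\Sq^1P^{n-2}$ are zero. So Lemma~\ref{defect}(iii) applies, and the image of $\Sq^2$ has no $(n-2,n-1)$-component.
\end{proof}

\subsection{The values of the operations}\label{sec:values}

\begin{proposition}\label{values}
Under the conditions, and with the indeterminacy, of Proposition~\ref{natural},
\[
\phi_0\Big(\sum_{u\in I}v_u\Big)=\sum_{\{u,w\}\subseteq I,\ u\ne w}v_uv_w,\qquad\qquad \phi_e(v_u)=v_u\cdot Dv_u\quad(e=1,2).
\]
\end{proposition}

\begin{proof}
\emph{The operation $\phi_0$.} Restrict to the fiber of \eqref{bundle} given by the vertices of degree at most $b$. This is injective on $P^b\cdot P^b$, so we may assume all vertices of degree $b$ are roots. Each $v_u$ is then pulled back from a sphere, so $\phi_0(v_u)=0$. Now apply \eqref{quad}.

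\emph{A path with two vertices.} Let $V$ be the manifold of $\{u,u^+\}$, with degrees $b$ and $a=b+e$. It is the sphere bundle of the real ($e=1$) or complex ($e=2$) tangent bundle of $S^a$. It has a section, because $a$ is odd when $e=1$ and $a\equiv3\pmod4$ when $e=2$. So $V=S(\eta\oplus\R)$, where $\eta\oplus\R^e=TS^a$.

Collapsing a section gives a map $q$ from $V$ to the Thom space $W$ of $\eta$. It pulls back the Thom class $\omega$ to $v_u$ and the top class to $v_uv_{u^+}$. Since $\eta$ is stably trivial, $W$ is stably $S^b\vee S^{a+b}$. Split $V$ using the resulting stable map $V\to W\to S^b$ together with the projection to $S^a$. Then $\delta=0$ for $q$, so it suffices to show $\Phi_e(\omega)\ne0$.

Now $\Sigma^eW$ is the Thom space of $TS^a$. Collapsing onto a neighborhood of the diagonal gives a map $S^a\times S^a\to\Sigma^eW$ which pulls back $\Sigma^e\omega$ to the sum $x+y$ of the two generators. For the standard splitting of $S^a\times S^a$, \eqref{quad} gives $\Phi_0(x+y)=xy\ne0$. The defect \eqref{diff} is $\Sq^{a+1}$ in the cone on a stable map $S^{2a}\to S^a$. This is zero by Adams's Hopf invariant theorem, since $a>7$. Hence $\Phi_e(\omega)\neq0$.

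\emph{A path with leaf $u$.} In $V_{[u]}$ there is no indeterminacy. If $u$ is a root, both sides vanish. Otherwise restriction to the fiber $V$ above is injective on $P^b\cdot P^{b+e}$, and the formula follows.

\emph{A general forest.} Pulling back from $V_{[u]}$ proves the formula for $\phi_2$, and for $\phi_1$ modulo its indeterminacy. It remains to compute $\phi_1(v_u)$ exactly when $u$ has a child $t$. By Proposition~\ref{natural}(1) we may do this in $V_{[t]}$. So it suffices to find splittings for which the projection $V_{[t]}\to V_{[u]}$ has $\delta=0$.

We use the classical stable retraction of a real Stiefel manifold (compare \cite{JamesBook}). A $k$-frame in $\R^M$ defines a section of the sphere bundle $S(\Hom(\gamma,\R^M))$ over $\R P^{k-1}$, and the standard frame makes this a bundle of based spheres. Let $R_k$ be its spectrum of stable sections, which has one cell in each dimension $M-k,\dots,M-1$. We obtain stable maps $V_k(\R^M)\to R_k$ commuting with projection to $V_{k-1}(\R^M)$ and restriction $R_k\to R_{k-1}$. On the fiber $S^{M-k}$ the map is the usual stabilization. By induction on $k$ and the Serre exact sequence, $V_k(\R^M)\to R_k$ is an integral homology isomorphism below degree $2(M-k)$. These maps therefore give splittings, and their compatibility gives $\delta=0$.
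\end{proof}

\subsection{Recovering the forest}\label{sec:recover}

\begin{proof}[Proof of Theorem~\ref{B}]
Theorem~\ref{forest} gives (iii)$\Rightarrow$(i), and (i)$\Rightarrow$(ii) is trivial. Assume (ii). The mod-$2$ Poincar\'e polynomial $\prod_u(1+t^{|u|})$ determines the degrees, so those of $T'$ also lie in $[\mu,\nu]$. Let $g\colon P'\to P$ be the induced isomorphism, extended multiplicatively. Call a vertex \emph{exceptional} if it is real, has degree $n-1$, and is the only child of its parent.

\emph{Step 1: $g$ matches the classes $v_u$ of the non-exceptional vertices bijectively.}
By Proposition~\ref{values}, $\phi_0(x)=0$ exactly when $x$ is a sum of at most one basis element. This proves the claim in degrees other than $n-1$, and for the vertices of degree $n-1$ with $\Sq^1v_u=0$.

The remaining non-exceptional vertices are real vertices of degree $n-1$ with a sibling. For $x=\sum_{u\in I}v_u$ in $\ker\Sq^1$, the product $x\,\phi_0(x)$ is the sum of the $v_uv_wv_z$ over the three-element subsets of $I$. So $|I|=2$ exactly when $\phi_0(x)\neq0$ and $x\,\phi_0(x)=0$, a condition preserved by $g$ and $g^{-1}$. In that case $\phi_0(x)=v_uv_w$ determines the plane spanned by $v_u$ and $v_w$, and these are the two nonzero elements of that plane other than $x$. Finally, when $\Sq^1v_u\ne0$, the sum $v_u+v_w$ lies in $\ker\Sq^1$ exactly when $u$ and $w$ are siblings. This proves the claim.

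Write $gv_{u'}=v_{\sigma u'}$ for non-exceptional $u'$.

\emph{Step 2: if $gv_{u'}=v_u$, then $gDv_{u'}=Dv_u$.}
Let $b=|u|$. Suppose first that $b$ is odd. If $\Sq^1v_u\ne0$, both vertices are real and $D=\Sq^1$ on both. Otherwise each vertex is complex or a root. Then $D=\Sq^2$ on both if $b\equiv3\pmod4$, while if $b\equiv1\pmod4$ the naturality of $\phi_2$ gives $v_u\cdot gDv_{u'}=v_u\cdot Dv_u$.

Now suppose $b$ is even. If $v_u\in\Sq^1P^{b-1}$, then $v_{u'}\in\Sq^1P'^{\,b-1}$, and $\phi_1$ gives the same equation. Otherwise $\phi_1$ gives that equation in $(P^b/\Sq^1P^{b-1})\otimes P^{b+1}$, and $v_u$ is nonzero in the first factor. In each case the claim follows.

\emph{Step 3: $\sigma$ extends to an isomorphism.}
The parents of exceptional vertices are the vertices $w$ of degree $n$ which have no non-exceptional child and satisfy $v_w\in\Sq^1P^{n-1}$. By Steps 1 and 2, $\sigma$ matches these bijectively. Extend $\sigma$ by matching their unique children.

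This bijection preserves degrees. By Step 2 and the construction, it preserves roots and parents, except possibly at a vertex $t'$ whose parent $u'$ is exceptional. In that case Step 2 gives $gv_{u'}=v_u$ with $u=(\sigma t')^+$. Applying $\Sq^1$ shows that $u$ is a child of $\sigma(u'^+)$, whose only child is $\sigma u'$. So $\sigma$ is an isomorphism, proving (iii).

The last assertion follows because the connected products of real and complex Stiefel manifolds are the $V_{T'}$ with $T'$ unbranched.
\end{proof}

\begin{corollary}\label{window}
Let $\mu,\nu$ be as in Theorem~\ref{B}, and let $T$ be any forest with no vertex of degree $\mu-2$, $\mu-1$, $\nu+1$, or $\nu+2$. Let $T_0$ consist of the vertices with degree in $[\mu,\nu]$. If $V_T\simeq V_{T'}$, then $T_0$ is isomorphic to the corresponding subforest $T_0'$ of $T'$. In particular, if $T_0$ branches, then $V_T$ is not homotopy equivalent to a product of real and complex Stiefel manifolds.
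\end{corollary}

\begin{proof}
The two forests have the same degrees, so $T_0$ and $T_0'$ are unions of trees and give direct factors. These factors account for exactly the mod-$2$ indecomposables in degrees $[\mu,\nu]$. The composite $V_{T_0}\to V_T\to V_{T'}\to V_{T_0'}$ is therefore an isomorphism on indecomposables. It is then onto in cohomology, and so an isomorphism by a dimension count. Apply Theorem~\ref{B}.
\end{proof}

\begin{remark}\label{low}
Theorem~\ref{B} fails in low degrees. If the bar $\beta$ through a root reaches height $2$, its vectors extend canonically to a basis of $\K^N$. This trivializes \eqref{bundle} for $S=\beta$, so $V_T\cong V_\beta\times V_{T\setminus\beta}$.

For another example, the complex tree with heights $4,3,3$ gives the fiber square of an $S^5$-bundle over $S^7$, and this bundle is trivial since $\pi_6\SO(6)=0$. Its manifold $\U(4)\otimes_{\U(2)}\U(3)/\U(2)$ is the factor left unsimplified in the introductory example of \cite{CL}. The fiber in that example is therefore the product of spheres $(S^1)^7\times(S^3)^3\times(S^5)^2\times S^7$.
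\end{remark}

\end{document}
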